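\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Ltheorem}{Theorem}
\renewcommand{\theLtheorem}{\Alph{Ltheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\setenumerate{topsep=2pt,itemsep=2pt,parsep=0pt,label={\rm(\alph*)}}

\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\g}{\mathfrak{g}}

\title{Colimits of topological groups over arbitrary directed sets: Classification and independence}
\author{Claude}
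\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A directed family of topological groups has the algebraic colimit property (ACP) if its colimit as a family of spaces is a topological group. We determine the directed sets over which ACP always holds for each of four classes: Hausdorff, locally compact, Polish, and Lie groups. For metrizable groups the answer depends on set theory. Under the P-ideal dichotomy it is the directed sets in which all subsets of size $\aleph_1$ are bounded, while it is also consistent that only directed sets with a greatest element qualify. The case of $\omega_2$-chains has exactly the consistency strength of a weakly compact cardinal. We further show that a directed family of Lie groups has ACP if and only if the union of its Lie algebras has countable dimension, and we solve two problems of Dahmen and Luk\'acs. In particular, the colimit of a long family of compact metrizable groups can be indiscrete as a group and non-Hausdorff as a space.
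\end{abstract}

\section{Introduction}

Let $\I$ be a non-empty directed partially ordered set. By an \emph{$\I$-family} of groups we mean a family $\{G_\alpha\}_{\alpha\in\I}$ of Hausdorff topological groups in which $G_\alpha$ is a closed topological subgroup of $G_\beta$ whenever $\alpha\leq\beta$. Families of spaces are defined in the same way, and a family indexed by a cardinal $\kappa$ is a \emph{$\kappa$-chain}. On $G=\bigcup_\alpha G_\alpha$, the \emph{colimit space topology} $\sT$ consists of the sets whose trace on each $G_\alpha$ is open. The \emph{colimit group topology} $\sA$ is the finest group topology contained in $\sT$. Following Dahmen and Luk\'acs (\cite{DL1}), the family has the \emph{algebraic colimit property} (\emph{ACP}) if $\sT=\sA$. Translations and the inversion are always $\sT$-homeomorphisms, so ACP amounts to the continuity of the multiplication at $(e,e)$.

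For sequences of groups there are two classical results.

\begin{theorem}[{\cite[Theorem 2.7]{TSH}, \cite[Theorem 4]{Yamasaki}}] \label{thm:classical}
Let $\{G_n\}_{n<\omega}$ be an $\omega$-chain of groups.
\begin{enumerate}
\item If every $G_n$ is locally compact, then the chain has ACP.
\item If every $G_n$ is metrizable and the chain has ACP, then either every $G_n$ is locally compact, or some $G_n$ is open in all of the later groups.
\end{enumerate}
\end{theorem}

Much less has been known about other index sets. Bisgaard showed that ACP fails for the finite-dimensional subspaces of a real vector space of uncountable dimension (\cite{Bisgaard}; see also \cite{KK}). Dahmen and Luk\'acs proposed to study index sets that are \emph{$\kappa$-long}, meaning that each subset of cardinality at most $\kappa$ is bounded above; \emph{long} stands for $\aleph_0$-long. They proved ACP for long families of metrizable groups whose bonding maps share a Lipschitz constant (\cite[2.11]{DL1}), and for various families of function groups, free topological vector spaces, and homeomorphism groups (\cite{DL1,DL2,DL4}). Their example of a long family without ACP consists of non-metrizable groups. This leaves open whether length can ever guarantee ACP for a natural class of groups, in the way that countability does for locally compact ones.

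Our main result answers this question. Let us call $\I$ \emph{good} for a class of groups if every $\I$-family of groups from that class has ACP. We write PID for the P-ideal dichotomy, which is recalled in Section~\ref{sect:indep}. It follows from the Proper Forcing Axiom, and so it is consistent relative to a supercompact cardinal (\cite{TodPID}). Lie groups are real and finite-dimensional.

\begin{Ltheorem} \label{thm:index}
A directed set $\I$ is good for
\begin{enumerate}
\item Hausdorff groups if and only if it has a greatest element;
\item locally compact groups if and only if it has a countable cofinal subset;
\item Polish groups if and only if it is $\aleph_1$-long;
\item Lie groups if and only if each uncountable subset of $\I$ has an infinite bounded subset.
\end{enumerate}
For metrizable groups, the answer depends on the axioms:
\begin{enumerate}[resume]
\item Under PID, $\I$ is good if and only if it is $\aleph_1$-long. If $V=L$ and there is no weakly compact cardinal, then $\I$ is good if and only if it has a greatest element.
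\end{enumerate}
Statements {\rm(a)}, {\rm(b)}, {\rm(c)}, and {\rm(e)} remain true if ACP is replaced with the requirement that $\sA$ be Hausdorff.
\end{Ltheorem}

The proof of Theorem~\ref{thm:index} is assembled in Section~\ref{sect:index} from the results below.

We say that a family \emph{collapses} if $G\neq\{e\}$ and any two non-empty $\sT$-open sets meet. In that case $VV^{-1}=G$ for every non-empty open $V$, and so $\sA$ is indiscrete. Since $\sT$ is always $T_1$,
\begin{align} \label{eq:implications}
\text{ACP}\ \Longrightarrow\ \sA\text{ is Hausdorff}\ \Longrightarrow\ \sT\text{ is Hausdorff}\ \Longrightarrow\ \text{no collapse}.
\end{align}
The first problem posed in \cite{DL1} asks whether $\sA$ and $\sT$ are Hausdorff for every long family. Both answers are negative, no matter how long the index set is required to be.

\begin{Ltheorem} \label{thm:collapse}
There exist collapsing families of each of the following kinds:
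\begin{enumerate}
\item an $\I$-family of compact abelian groups, for any $\I$ without a countable cofinal subset;
\item an $\omega_1$-chain of copies of the Cantor group $\Z_2^\omega$;
\item an $\omega_1$-chain of separable Banach spaces with linear bonding maps.
\end{enumerate}
\end{Ltheorem}

Theorem~\ref{thm:collapse} is proved in Section~\ref{sect:collapse}. Parts (a) and (b) are topological counterparts of the empty and trivial inverse limits of Henkin and of Higman and Stone (\cite{Henkin,HS}; see also \cite{Bergman}). Pathological uncountable strict inductive limits of locally convex spaces go back to K\=omura (\cite{Komura}). That work concerns the locally convex colimit topology, which for uncountable families can be strictly coarser than $\sA$.

For metrizable groups, the Hausdorff problem and the ACP problem turn out to be the same problem: one failure of ACP over a long set $\I$ produces a collapse over $\I$.

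\begin{Ltheorem} \label{thm:dichotomy}
For a long directed set $\I$, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\colim (X_\alpha\times Y_\alpha)=\colim X_\alpha\times\colim Y_\alpha$ for all $\I$-families of metrizable spaces;
\item $\I$ is good for metrizable groups;
\item $\sA$ is Hausdorff for every $\I$-family of metrizable groups;
\item $\sT$ is Hausdorff for every $\I$-family of metrizable groups;
\item no $\I$-family of completely metrizable abelian groups collapses.
\end{enumerate}
\end{Ltheorem}

By Theorem~\ref{thm:collapse}, these conditions fail for $\I=\omega_1$. Beyond $\omega_1$, large cardinals enter.

\begin{Ltheorem} \label{thm:indep}
\mbox{}
\begin{enumerate}
\item Under PID, every $\aleph_1$-long family of metrizable groups has ACP and a metrizable colimit.
\item If $\kappa$ is weakly compact, the same conclusion holds for every $\kappa$-chain of metrizable groups. It also holds for every $\omega_2$-chain of metrizable groups in the extension by the L\'evy collapse $\operatorname{Col}(\omega_1,{<}\kappa)$.
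\item If a regular uncountable cardinal $\kappa$ is not weakly compact in $L$, then some $\kappa$-chain of Banach spaces collapses.
\end{enumerate}
In particular, the statement that every $\omega_2$-chain of metrizable groups has ACP is equiconsistent with the existence of a weakly compact cardinal.
\end{Ltheorem}

Theorems~\ref{thm:dichotomy} and~\ref{thm:indep} are the subject of Sections~\ref{sect:dichotomy} and~\ref{sect:indep}. Our use of PID is modelled on Todor\v{c}evi\'c's proof that PID refutes $\square(\kappa)$ for regular $\kappa>\omega_1$ (\cite{TodPID}). Chen-Mertens and Szeptycki used the same pair of principles to study the $G_\delta$-modifications of Fr\'echet spaces (\cite{CMS}). The forcing argument follows the usual pattern of reflection proofs in the L\'evy model (\cite{Baumgartner,Dow}).

For two classes of groups we can decide ACP for each individual family. The first of these results contains Bisgaard's theorem as the case of vector groups.

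\begin{Ltheorem} \label{thm:Lie}
A directed family of Lie groups has ACP if and only if the union of their Lie algebras has countable dimension.
\end{Ltheorem}

The second shows that for Banach spaces with isometric bonding maps, the length hypothesis of \cite[2.13]{DL1} is essentially necessary.

\begin{Ltheorem} \label{thm:Banach}
A directed family $\{E_\alpha\}_{\alpha\in\I}$ of real Banach spaces with linear isometries as bonding maps has ACP if and only if its union $E$ has countable dimension, or each countable subset of $E$ is contained in some $E_\alpha$.
\end{Ltheorem}

Theorems~\ref{thm:Lie} and~\ref{thm:Banach} are proved in Sections~\ref{sect:Lie} and~\ref{sect:Banach}. From the latter we obtain a characterization of the Tychonoff spaces $X$ for which the groups of real functions supported in compact subsets of $X$ have ACP (Corollary~\ref{cor:cts}). This solves the second problem of \cite{DL1}. The third problem there, on homeomorphism groups, is not treated in this paper.

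Two questions about metrizable groups remain.

\begin{problem}
Suppose that $\I$ is good for metrizable groups. Does it follow in ZFC that every $\I$-family of metrizable groups has a metrizable colimit?
\end{problem}

\begin{problem}
What is the consistency strength of the statement that all $\aleph_1$-long directed sets are good for metrizable groups?
\end{problem}

\section{Long families and reindexing}

We collect here the elementary facts used throughout. In any directed family of spaces, each $X_\alpha$ is a closed subspace of the colimit. Passing to a cofinal set of indices changes neither $\sT$ nor $\sA$. In a long directed set, a countable union of non-cofinal subsets is not cofinal. When bonding maps are given as closed embeddings instead of inclusions, we identify each group with its image in the algebraic direct limit.

\begin{lemma} \label{lem:closure}
Let $\{X_\alpha\}_{\alpha\in\I}$ be a long family of metrizable spaces with colimit $X$. For $A\subseteq X$,
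\begin{align}
\cl A=\bigcup_{\alpha\in\I}\cl_{X_\alpha}(A\cap X_\alpha).
\end{align}
Consequently, $W$ is a neighborhood of $x$ in $X$ as soon as $W\cap X_\alpha$ is a neighborhood of $x$ in $X_\alpha$ for cofinally many $\alpha$.
\end{lemma}

\begin{proof}
The right-hand side $B$ lies between $A$ and $\cl A$. Suppose that points $x_n\in B\cap X_\gamma$ converge to $x\in X_\gamma$. As $\I$ is long, there is $\beta\geq\gamma$ with $x_n\in\cl_{X_\beta}(A\cap X_\beta)$ for all $n$, and then $x\in B$. Hence $B$ is closed. For the last assertion, take $A=X\backslash W$ and note that the terms of the union increase with $\alpha$.
\end{proof}

The next lemma transfers examples from chains to general index sets.

\begin{lemma} \label{lem:reindex}
Suppose that $\I$ has no greatest element, and let $\kappa$ be the least cardinality of an unbounded subset of $\I$. Then $\kappa$ is infinite and regular. For every $\kappa$-chain of groups, there is an $\I$-family of members of the chain with the same union, the same $\sT$, and the same $\sA$.
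\end{lemma}

\begin{proof}
Let $\{\alpha_\xi\mid\xi<\kappa\}$ be unbounded. Directedness makes $\kappa$ infinite. Every proper initial segment of the enumeration is bounded. Upper bounds for cofinally many initial segments form an unbounded set, so $\kappa$ is regular. The map $\varphi(\beta):=\min\{\xi\mid\alpha_\xi\not\leq\beta\}$ is monotone and has unbounded range in $\kappa$. Given a chain $\{H_\xi\}_{\xi<\kappa}$, take $\{H_{\varphi(\beta)}\}_{\beta\in\I}$.
\end{proof}

For $\kappa=\omega$, we shall apply it to the following Heisenberg groups.

\begin{example} \label{ex:Heisenberg}
Let $G_n=\R^\omega\times\R^n\times\R$, with the multiplication
\begin{align}
(x,y,t)(x',y',t')=\Big(x+x',\,y+y',\,t+t'+\sum_{i<n}x_iy'_i\Big).
\end{align}
These are Polish groups, and they form an $\omega$-chain. Let $e_k$ denote the $k$-th unit vector. An $\sA$-neighborhood $V$ of the identity contains $\R e_k\times\{0\}\times\{0\}$ for some $k$, and then it contains $(0,\varepsilon e_k,0)$ for some $\varepsilon>0$. So every $(0,0,t)$ is a commutator of two elements of $V$. By continuity of the commutator, $(0,0,t)$ lies in every $\sA$-neighborhood of the identity. Thus $\sA$ is not Hausdorff.
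\end{example}

\section{Families that collapse} \label{sect:collapse}

This section contains the proofs of Theorem~\ref{thm:collapse} and Theorem~\ref{thm:indep}(c). All of the groups consist of functions. To show that two open sets meet, we cut and paste a function from one with a function from the other, in such a way that the result is close to the first in one group of the family and close to the second in another.

\begin{definition}
A \emph{bornological system} over $\I$ is an inverse system of non-empty sets $S_\alpha$ and maps $\pi^\beta_\alpha\colon S_\beta\to S_\alpha$, together with a family $\mathcal B_\alpha$ of \emph{bounded} subsets of each $S_\alpha$. We require that $\mathcal B_\alpha$ contain the singletons and be closed under subsets and finite unions, and that
\begin{align} \label{eq:born}
\mathcal B_\alpha=\{\pi^\beta_\alpha(B)\mid B\in\mathcal B_\beta\}\quad\text{for }\alpha\leq\beta.
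\end{align}
Its \emph{dual family} consists of the groups $G_\alpha=\Z_2^{S_\alpha}$, where the subgroups $\{f\mid f_{|B}=0\}$ with $B\in\mathcal B_\alpha$ form a base at zero.
\end{definition}

By (\ref{eq:born}), the map $\pi^\beta_\alpha$ is surjective, and $f\mapsto f\circ\pi^\beta_\alpha$ is a topological embedding of $G_\alpha$ into $G_\beta$. Its image consists of the functions that are constant on the fibres, so it is closed. The dual family is therefore an $\I$-family. Its union is a non-zero ring under the pointwise operations.

\begin{lemma} \label{lem:paste}
Suppose that a bornological system has the following property: for every $\alpha_*\in\I$ and every choice of bounded sets $B_\alpha\subseteq S_\alpha$ $(\alpha\geq\alpha_*)$, there are $\alpha,\beta\geq\alpha_*$ and $u\in G_\alpha\cap G_\beta$ such that $u=0$ on $B_\alpha$ and $u=1$ on $B_\beta$. Then the dual family collapses. Such a function $u$ exists whenever $\alpha\leq\beta$ and $B_\alpha\cap\pi^\beta_\alpha(B_\beta)=\emptyset$.
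\end{lemma}

\begin{proof}
Let $U$ and $V$ be $\sT$-open, let $f\in U$ and $g\in V$, and choose $\alpha_*$ with $f,g\in G_{\alpha_*}$. For $\alpha\geq\alpha_*$, choose a bounded set $B_\alpha$ such that every member of $G_\alpha$ that agrees with $f$ on $B_\alpha$ is in $U$, and every member that agrees with $g$ on $B_\alpha$ is in $V$. Take $\alpha$, $\beta$, and $u$ as in the hypothesis. The function $f+u(g-f)\in G_\alpha\cap G_\beta$ agrees with $f$ on $B_\alpha$ and with $g$ on $B_\beta$, so it belongs to $U\cap V$. For the last assertion, let $u\in G_\alpha$ be the characteristic function of $\pi^\beta_\alpha(B_\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}(a)--(b)]
In both parts the bounded sets are the finite ones, so the groups are compact.

(a) Let $\mathcal P_\alpha$ be the set of upward closed subsets of $\I$ that contain $\alpha$. Let $S_\alpha$ be the set of maps $s\colon\mathcal P_\alpha\to\I$ with finite range such that $s(P)\in P$ for all $P$. It contains the constant map with value $\alpha$. If $\alpha\leq\beta$, then $\mathcal P_\alpha\subseteq\mathcal P_\beta$. The restriction map $S_\beta\to S_\alpha$ is surjective, since any $s\in S_\alpha$ can be extended by the value $\beta$. So we have a bornological system.

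Let finite sets $B_\alpha\subseteq S_\alpha$ be given for $\alpha\geq\alpha_*$, and let $R_\alpha$ be the union of the ranges of the members of $B_\alpha$. Each $R_\alpha$ is finite. By our assumption on $\I$, for every countable $C\subseteq\I$ there is an index above $\alpha_*$ that is not below any member of $C$. Thus we can choose $\alpha_0,\alpha_1,\ldots$ and then $\beta$, all above $\alpha_*$, such that
\begin{align} \label{eq:notbelow}
\alpha_n\not\leq\gamma\ \text{ for }\gamma\in\bigcup_{m<n}R_{\alpha_m},
\qquad
\beta\not\leq\gamma\ \text{ for }\gamma\in\bigcup_{m<\omega}R_{\alpha_m}.
\end{align}
As $R_\beta$ is finite, there is $n$ with $R_\beta\cap\bigcup_{m<\omega}R_{\alpha_m}\subseteq\bigcup_{m<n}R_{\alpha_m}$. Put $\alpha:=\alpha_n$ and
\begin{align}
P:=\{\gamma\in\I\mid\gamma\geq\alpha\text{ or }\gamma\geq\beta\}\in\mathcal P_\alpha\cap\mathcal P_\beta.
\end{align}
By (\ref{eq:notbelow}), $R_\alpha\cap R_\beta\cap P=\emptyset$. Set $u(s)=1$ if $s(P)\in R_\beta$, and $u(s)=0$ otherwise. This rule defines an element of $G_\alpha$ and an element of $G_\beta$, and the two coincide in $G_\gamma$ for $\gamma\geq\alpha,\beta$. We have $u=0$ on $B_\alpha$ and $u=1$ on $B_\beta$, so Lemma~\ref{lem:paste} applies.

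(b) Take an Aronszajn tree in which every node has infinitely many immediate successors and has extensions to all higher levels, and remove its root. Let $S_\alpha$ be its $\alpha$-th level, which is countably infinite, and let $\pi^\beta_\alpha$ send a node to its predecessor in $S_\alpha$. In an Aronszajn tree, every uncountable family of pairwise disjoint finite sets has two members such that each node of one is incomparable with each node of the other (\cite[Lemma 16.18]{Jech}). We may assume that the given sets $B_\alpha$ are non-empty, and so we obtain $\alpha<\beta$ with $B_\alpha\cap\pi^\beta_\alpha(B_\beta)=\emptyset$. Again Lemma~\ref{lem:paste} applies.
\end{proof}

The Banach space examples rest on the following theorem of Todor\v{c}evi\'c. The function in it is the number of steps $\rho_2$ of the minimal walk along a $\square(\kappa)$-sequence, and the hypothesis on $\kappa$ guarantees that such a sequence exists.

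\begin{theorem}[{\cite[\S1]{Tod87}, \cite[\S\S6.3 and 7.1]{Walks}}] \label{thm:rho}
Let $\kappa$ be $\omega_1$, or a regular uncountable cardinal that is not weakly compact in $L$. There are non-negative integers $\rho(\xi,\alpha)$, for $\xi\leq\alpha<\kappa$, such that $\rho(\alpha,\alpha)=0$ and
\begin{enumerate}
\item $\sup_{\xi\leq\alpha}|\rho(\xi,\alpha)-\rho(\xi,\beta)|<\infty$ whenever $\alpha<\beta<\kappa$;
\item for every unbounded $A\subseteq\kappa$ and every $n$, there are $\alpha<\beta$ in $A$ with $\rho(\alpha,\beta)>n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:collapse}(c) and~\ref{thm:indep}(c)]
Let $\kappa$ and $\rho$ be as in Theorem~\ref{thm:rho}. Let $D_\alpha$ be the space of bounded real functions on $\Z^\kappa$ that depend only on the coordinates in some non-empty finite set $F\subseteq[0,\alpha]$. For such a function, put
\begin{align}
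\|f\|_\alpha:=\sup_{s\in\Z^F}\ 2^{-\max_{\xi\in F}|s(\xi)-\rho(\xi,\alpha)|}\,|f(s)|.
\end{align}
Enlarging $F$ does not affect the supremum, because a new coordinate $\xi$ can be given the value $\rho(\xi,\alpha)$. Hence $\|\cdot\|_\alpha$ is a well-defined norm on $D_\alpha$. Let $E_\alpha$ be the completion. If $\alpha<\beta$ and $c$ is the supremum in Theorem~\ref{thm:rho}(a), then
\begin{align}
2^{-c}\|f\|_\alpha\leq\|f\|_\beta\leq2^c\|f\|_\alpha\quad\text{for }f\in D_\alpha.
\end{align}
So the inclusions extend to closed linear embeddings $E_\alpha\to E_\beta$, and we obtain a $\kappa$-chain. Every bounded function on $\Z^F$ is a $\|\cdot\|_\alpha$-limit of finitely supported functions on $\Z^F$. Therefore $E_\alpha$ is separable when $\alpha$ is countable.

Let $U$ and $V$ be non-empty $\sT$-open sets. By density, there are $\alpha_*$ and $f,g\in D_{\alpha_*}$ with $f\in U$ and $g\in V$. Put $M:=\sup|f-g|$. For each $\alpha\geq\alpha_*$ there is $n$ such that the closed balls of $E_\alpha$ of radius $2^{-n}M$ about $f$ and $g$ lie in $U$ and $V$, respectively. One value of $n$ serves for an unbounded set of indices, and in this set we find $\alpha<\beta$ with $\rho(\alpha,\beta)>2n$. Define $h\in D_\alpha$ by
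\begin{align}
h(s):=\begin{cases}f(s)&\text{if }|s(\alpha)|\leq n,\\ g(s)&\text{otherwise.}\end{cases}
\end{align}
Where $h\neq f$, we have $|s(\alpha)-\rho(\alpha,\alpha)|>n$. Where $h\neq g$, we have $|s(\alpha)-\rho(\alpha,\beta)|>n$. Thus $\|h-f\|_\alpha\leq2^{-n}M$ and $\|h-g\|_\beta\leq2^{-n}M$, so $h\in U\cap V$.
\end{proof}

\section{Metrizable groups: ACP or collapse} \label{sect:dichotomy}

We now prove Theorem~\ref{thm:dichotomy}. The main step is to organize the partial attempts at finding a rectangular neighborhood inside an open set into a bornological system.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(i) $\Rightarrow$ (ii): The multiplication is always continuous on $\colim(G_\alpha\times G_\alpha)$.

(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (v): These follow from (\ref{eq:implications}).

(v) $\Rightarrow$ (i): Put $Z_\alpha:=X_\alpha\times Y_\alpha$, let $U$ be open in $\colim Z_\alpha$, and let $z=(x,y)\in U$. We need neighborhoods $V$ of $x$ in $\colim X_\alpha$ and $W$ of $y$ in $\colim Y_\alpha$ with $V\times W\subseteq U$. Condition (v) is inherited by the set of indices above a given one, since trivial groups may be placed at the other indices. So we may assume that $z\in Z_\alpha$ for all $\alpha$. By a rectangle we mean a set of the form $A\times C$. For each $\alpha$, fix a rectangle $Q_\alpha\subseteq U\cap Z_\alpha$ that is a neighborhood of $z$ in $Z_\alpha$.

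For a neighborhood $N$ of $z$ in $Z_\alpha$, let $K_\alpha(N)$ be the set of all families $(R_\xi)_{\xi\leq\alpha}$ of rectangles such that
\begin{align}
N\cap Z_\xi\subseteq R_\xi\subseteq U\cap Z_\xi\quad\text{for every }\xi\leq\alpha.
\end{align}
Put $S_\alpha:=\bigcup_NK_\alpha(N)$, and call a subset of $S_\alpha$ bounded if it lies in some $K_\alpha(N)$. The set $S_\alpha$ contains $(Q_\alpha\cap Z_\xi)_{\xi\leq\alpha}$. For $\alpha\leq\beta$, let $\pi^\beta_\alpha$ be the restriction. It maps $K_\beta(N)$ into $K_\alpha(N\cap Z_\alpha)$. Conversely, given a neighborhood $N$ of $z$ in $Z_\alpha$, choose a neighborhood $N'\subseteq Q_\beta$ of $z$ in $Z_\beta$ with $N'\cap Z_\alpha\subseteq N$. Each member of $K_\alpha(N)$ extends to a member of $K_\beta(N')$ if we put $R_\xi:=Q_\beta\cap Z_\xi$ at the new indices. This verifies (\ref{eq:born}), so we have a bornological system.

Let $\{N_n\}_{n<\omega}$ be a decreasing base at $z$ in $Z_\alpha$. The group $G_\alpha$ of the dual family is the inverse limit of the sequence of discrete groups $\Z_2^{K_\alpha(N_n)}$, and hence it is completely metrizable. By (v), the dual family does not collapse. Lemma~\ref{lem:paste} therefore provides $\alpha_*$ and bounded sets $B_\alpha$ such that
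\begin{align}
B_\alpha\cap\pi^\beta_\alpha(B_\beta)\neq\emptyset\quad\text{whenever }\alpha_*\leq\alpha\leq\beta.
\end{align}
After enlarging these sets, we have $B_\alpha=K_\alpha(V_\alpha\times W_\alpha)$, where $V_\alpha$ and $W_\alpha$ are neighborhoods of $x$ in $X_\alpha$ and of $y$ in $Y_\alpha$. The term $R_\alpha$ of a member of $B_\alpha\cap\pi^\beta_\alpha(B_\beta)$ is a rectangle inside $U$ that contains both $V_\alpha\times\{y\}$ and $\{x\}\times(W_\beta\cap Y_\alpha)$. Thus
\begin{align} \label{eq:cross}
V_\alpha\times(W_\beta\cap Y_\alpha)\subseteq U\quad\text{whenever }\alpha_*\leq\alpha\leq\beta.
\end{align}

Let $V$ be the set of points that belong to $V_\alpha$ for cofinally many $\alpha$, and define $W$ likewise. Given $v\in V$ and $w\in W$, choose $\alpha\geq\alpha_*$ with $v\in V_\alpha$ and $w\in Y_\alpha$, and then $\beta\geq\alpha$ with $w\in W_\beta$. By (\ref{eq:cross}), $(v,w)\in U$. So $V\times W\subseteq U$.

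Finally, fix $\gamma\geq\alpha_*$ and a countable base $\{O_n\}_{n<\omega}$ at $x$ in $X_\gamma$. Each $V_\alpha$ with $\alpha\geq\gamma$ contains some $O_n$. Since $\I$ is long, one $n$ serves for cofinally many $\alpha$, and then $O_n\subseteq V$. By Lemma~\ref{lem:closure}, $V$ is a neighborhood of $x$. The same argument applies to $W$.
\end{proof}

\section{Metrizable groups: independence results} \label{sect:indep}

Part (c) of Theorem~\ref{thm:indep} was proved in Section~\ref{sect:collapse}. We deduce parts (a) and (b) from a single metrization criterion.

For a directed set $\I$, put $\Omega:=\I\times\omega$ and $\Omega_\beta:=\{(\alpha,n)\in\Omega\mid\alpha\leq\beta\}$.

\begin{definition}
A family of functions $h_\beta\colon\Omega_\beta\to\omega$ $(\beta\in\I)$ is \emph{coherent} if, whenever $\beta\leq\gamma$, the functions $h_\beta$ and $h_\gamma$ are bounded on the same subsets of $\Omega_\beta$. A set $Y\subseteq\Omega$ is \emph{small} if $h_\beta$ is bounded on $Y\cap\Omega_\beta$ for every $\beta$. A coherent family is \emph{trivial} if $\Omega$ is a countable union of small sets.
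\end{definition}

By coherence, it suffices to test smallness at cofinally many $\beta$. In particular, a subset of $\Omega_\beta$ is small if and only if $h_\beta$ is bounded on it. Every set that is not small has a countable subset that is not small.

Now let $\{G_\alpha\}_{\alpha\in\I}$ be a long family of metrizable groups, and let $\{N_{\alpha,n}\}_{n<\omega}$ be a decreasing base at $e$ in $G_\alpha$. For $p=(\alpha,n)\in\Omega_\beta$, put
\begin{align} \label{eq:h}
C_p:=G_\alpha\backslash N_{\alpha,n},\qquad h_\beta(p):=\min\{m\mid N_{\beta,m}\cap C_p=\emptyset\}.
\end{align}
The minimum exists because $G_\alpha$ is a subspace of $G_\beta$. The function $h_\beta$ is bounded on $Y\subseteq\Omega_\beta$ exactly when $e\notin\cl\bigcup_{p\in Y}C_p$. This condition does not mention $\beta$, so the family $\{h_\beta\}$ is coherent.

\begin{lemma} \label{lem:metrize}
If the coherent family {\rm(\ref{eq:h})} is trivial, then $\{G_\alpha\}_{\alpha\in\I}$ has ACP and its colimit is metrizable.
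\end{lemma}

\begin{proof}
Let $\Omega=\bigcup_kY_k$ with each $Y_k$ small, and put $W_k:=G\backslash\bigcup_{p\in Y_k}C_p$. If $W_k$ were not a neighborhood of $e$, then by Lemma~\ref{lem:closure} we would have $e\in\cl\bigcup_{p\in Y}C_p$ for a countable $Y\subseteq Y_k$. Such a set $Y$ lies in some $\Omega_\beta$, and $h_\beta$ would be unbounded on it. Thus each $W_k$ is a neighborhood of $e$.

Suppose that an open set $U\ni e$ contains no $W_k$. Pick $g_k\in W_k\backslash U$, an index $\alpha$ with $g_k\in G_\alpha$ for all $k$, and $n$ with $N_{\alpha,n}\subseteq U$. If $k$ is such that $(\alpha,n)\in Y_k$, then $g_k\in W_k\cap G_\alpha\subseteq N_{\alpha,n}$, a contradiction. So $\{W_k\}$ is a base at $e$, and $G\times G$ is first countable.

A convergent sequence in $G\times G$ lies, with its limit, in some $G_\alpha\times G_\alpha$. Hence the multiplication is continuous (cf.~\cite[2.4]{DL1}), and $G$ is metrizable by the Birkhoff--Kakutani theorem.
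\end{proof}

An ideal $\mathcal J$ of countable subsets of a set $\Omega$, containing the finite sets, is a \emph{P-ideal} if for every sequence $Y_n\in\mathcal J$ there is $Y\in\mathcal J$ such that each $Y_n\backslash Y$ is finite. The \emph{P-ideal dichotomy} (\cite{TodPID}) states that every P-ideal satisfies one of the following:
\begin{enumerate}[label={\rm(\arabic*)}]
\item there is an uncountable $Z\subseteq\Omega$ all of whose countable subsets belong to $\mathcal J$;
\item $\Omega$ is a countable union of sets that have no infinite subset in $\mathcal J$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:indep}(a)]
We show that every coherent family over an $\aleph_1$-long set $\I$ is trivial. Let $\mathcal J$ consist of the countable subsets of $\Omega$ that meet each small set in a finite set. A countable set $Y\subseteq\Omega_\beta$ belongs to $\mathcal J$ if and only if $h_\beta$ is finite-to-one on $Y$. Given $Y_n\in\mathcal J$ for $n<\omega$, choose $\beta$ with $\bigcup_nY_n\subseteq\Omega_\beta$. Then
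\begin{align}
Y:=\bigcup_{n<\omega}\{p\in Y_n\mid h_\beta(p)\geq n\}
\end{align}
belongs to $\mathcal J$, and each $Y_n\backslash Y$ is finite. So $\mathcal J$ is a P-ideal.

A set $Z\subseteq\Omega$ of cardinality $\aleph_1$ lies in some $\Omega_\beta$, and $h_\beta$ is constant on an infinite subset of $Z$. This excludes (1), so (2) holds. A set that is not small has an infinite subset on which some $h_\beta$ is defined and injective, and this subset belongs to $\mathcal J$. Hence the sets given by (2) are small, and Lemma~\ref{lem:metrize} completes the proof.
\end{proof}

For the L\'evy collapse we need a preservation lemma. Note that coherence and smallness are absolute between transitive models of ZFC, because coherence can be tested on the sets $\{h_\beta\leq m\}$ and $\{h_\gamma\leq m\}\cap\Omega_\beta$.

\begin{lemma} \label{lem:closedforcing}
Let $\{h_\beta\}$ be a coherent family over a long directed set. If it is trivial in an extension by a countably closed forcing, then it is trivial in the ground model.
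\end{lemma}

\begin{proof}
We claim that if a condition $q$ forces that $\dot Y$ is small, then some $r\leq q$ forces that $\dot Y$ is contained in a small set from the ground model. For $r\leq q$, let $Y_r$ be the set of $p\in\Omega$ such that some extension of $r$ forces $p\in\dot Y$. Then $r$ forces $\dot Y\subseteq Y_r$.

Assume that no $Y_r$ is small. For each $r\leq q$, choose a countable $Z_r\subseteq Y_r$ that is not small, and for each $p\in Z_r$ a condition $r^p\leq r$ that forces $p\in\dot Y$. Closing $\{q\}$ under these choices gives a countable set $Q$ of conditions. Choose $\beta$ with $Z_r\subseteq\Omega_\beta$ for all $r\in Q$. As $h_\beta$ is unbounded on each of these sets, there are conditions $q=q_0\geq q_1\geq\cdots$ in $Q$ and points $p_n\in\Omega_\beta$ such that $h_\beta(p_n)\geq n$ and $q_{n+1}$ forces $p_n\in\dot Y$. A lower bound of the $q_n$ forces that $\dot Y$ is not small. This contradiction proves the claim.

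Now let $q$ force that small sets $\dot Y_k$ $(k<\omega)$ cover $\Omega$. Apply the claim to $\dot Y_0,\dot Y_1,\ldots$ along a decreasing sequence of conditions. Since this sequence has a lower bound, the resulting small sets of the ground model cover $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}(b)]
By Lemma~\ref{lem:metrize}, it suffices to show that coherent families over $\kappa$ are trivial, first in the ground model and then in the extension, where $\kappa=\omega_2$. We use the standard facts that a weakly compact $\kappa$ is inaccessible and $\Pi^1_1$-indescribable, and satisfies $\kappa\to(\kappa)^2_\mu$ for all $\mu<\kappa$ (\cite[Chapters 9 and 17]{Jech}).

Let $\{h_\beta\}_{\beta<\kappa}$ be coherent. For $\beta<\gamma$, choose a non-decreasing function $r_{\beta\gamma}\colon\omega\to\omega$ such that $h_\beta\leq r_{\beta\gamma}\circ h_\gamma$ and $h_\gamma\leq r_{\beta\gamma}\circ h_\beta$ on $\Omega_\beta$. Since $2^{\aleph_0}<\kappa$, there are an unbounded $A\subseteq\kappa$ and a function $r$ with $r_{\beta\gamma}=r$ for all $\beta<\gamma$ in $A$. The sets
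\begin{align}
Y_k:=\bigcup_{\beta\in A}\{p\in\Omega_\beta\mid h_\beta(p)\leq k\}
\end{align}
cover $\Omega$. For $\gamma\in A$ we have $h_\gamma\leq\max\{k,r(k)\}$ on $Y_k\cap\Omega_\gamma$, so they are small.

Next, put $\mathbb P_\lambda:=\operatorname{Col}(\omega_1,{<}\lambda)$. Assume that $q\in\mathbb P_\kappa$ forces that $\dot h$ is a non-trivial coherent family over $\kappa$. Names for such a family, and for sequences of subsets of $\kappa\times\omega$, can be coded by subsets of $V_\kappa$. Our assumption is therefore a $\Pi^1_1$ statement about $(V_\kappa,\in,\mathbb P_\kappa,\dot h,q)$. It reflects to an inaccessible $\lambda<\kappa$ with $q\in\mathbb P_\lambda$. Let $H\ni q$ be generic for $\mathbb P_\kappa$, and put $H_\lambda:=H\cap\mathbb P_\lambda$. Then the initial segment $\{h_\beta\}_{\beta<\lambda}$, which is named by $\dot h\cap V_\lambda$, belongs to $V[H_\lambda]$ and is non-trivial there. In that model $\lambda=\omega_2$, so $\lambda$ is long.

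In $V[H]$, however, this initial segment is trivial, as witnessed by the sets $\{p\in\lambda\times\omega\mid h_\lambda(p)\leq k\}$. Since $V[H]$ is a countably closed extension of $V[H_\lambda]$, this contradicts Lemma~\ref{lem:closedforcing}.
\end{proof}

\section{Lie groups} \label{sect:Lie}

This section is devoted to Theorem~\ref{thm:Lie}. When the dimension is uncountable, we look for a closed set that misses $e$ but meets $VV$ for every neighborhood $V$ of $e$. For vector groups, linear independence makes the natural candidate closed. In general this is not enough, because one Lie group of the family may meet many unrelated one-parameter subgroups in points close to $e$. We overcome this with the Zassenhaus neighborhood theorem.

\begin{theorem}[{\cite[Theorem 8.16 and Chapter II]{Raghunathan}}] \label{thm:Zassenhaus}
\mbox{}
\begin{enumerate}
\item Every Lie group has a neighborhood $O$ of $e$ such that, for each discrete subgroup $\Gamma$, the set $\Gamma\cap O$ lies in a connected nilpotent Lie subgroup.
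\item A discrete subgroup of a simply connected nilpotent Lie group $M$ is finitely generated, and its Hirsch length is at most $\dim M$.
\end{enumerate}
\end{theorem}

By passing to the universal cover, one sees that (b) holds for every connected nilpotent Lie group.

\begin{lemma} \label{lem:null}
Let $z_1,z_2,\ldots$ converge to $e$ in a Lie group $L$. There are $N\geq2$ and $k\geq1$ such that $z_N^k$ belongs to the closed subgroup generated by $z_1,\ldots,z_{N-1}$.
\end{lemma}

\begin{proof}
Let $C_N$ be the closed subgroup generated by $z_1,\ldots,z_N$. The dimensions of the $C_N$ stabilize, so there is $m$ such that all $C_N$ with $N\geq m$ have the same identity component $D$. Every $z_j$ lies in the normalizer $N_L(D)$. In the Lie group $L':=N_L(D)/D$, the images $\bar z_j$ converge to $e$, and the subgroups $C_N/D$ are discrete for $N\geq m$. After increasing $m$, we may assume that $\bar z_j\in O$ for $j\geq m$, where $O\subseteq L'$ is given by Theorem~\ref{thm:Zassenhaus}(a).

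The group $\Gamma_N:=\langle\bar z_m,\ldots,\bar z_N\rangle$ is then a discrete subgroup of a connected nilpotent Lie subgroup of $L'$. So its Hirsch length is at most $\dim L$. Hence there is $N>m$ such that $\Gamma_{N-1}$ and $\Gamma_N$ have the same Hirsch length. As these are finitely generated nilpotent groups, $\Gamma_{N-1}$ has finite index in $\Gamma_N$. Therefore $\bar z_N^k\in\Gamma_{N-1}\subseteq C_{N-1}/D$ for some $k\geq1$, and so $z_N^k\in C_{N-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
Let $\g_\alpha$ be the Lie algebra of $G_\alpha$, and put $\g:=\bigcup_\alpha\g_\alpha$.

Suppose first that $\g$ has countable dimension. Choose indices $\alpha_0\leq\alpha_1\leq\cdots$ with $\g=\bigcup_n\g_{\alpha_n}$, and let $H_n$ be the identity component of $G_{\alpha_n}$. By Theorem~\ref{thm:classical}(a), the space $H:=\colim H_n$ is a topological group. Let $U$ be open in $H$, and let $g\in U\cap G_\alpha$. For large $n$ we have $g\in H_n$ and $\g_\alpha\subseteq\g_{\alpha_n}$. The component of $g$ in $G_\alpha$, which is open in $G_\alpha$, is then a subspace of $H_n$. So $U\cap G_\alpha$ is a neighborhood of $g$ in $G_\alpha$. It follows that $H$ is an open subspace of $(G,\sT)$. The multiplication of $G$ is therefore continuous at $(e,e)$, and ACP holds.

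Suppose now that $\{X_\xi\mid\xi<\omega_1\}\subseteq\g$ is linearly independent. For each finite $a\subseteq\omega_1$, choose a member $G_a$ of the family whose Lie algebra $\g_a$ contains $X_\xi$ for all $\xi\in a$. For a pair $q=(\xi,\eta)$ with $\xi<\eta<\omega_1$, put
\begin{align}
c_q(t):=\exp(tX_\xi)\exp(tX_\eta),\qquad Z_q:=c_q'(0)=X_\xi+X_\eta.
\end{align}
Well-order the pairs first by $\eta$ and then by $\xi$, so that each pair has countably many predecessors. Fix injections $i_\eta\colon\eta\to\{1,2,\ldots\}$.

\emph{Step 1.} For $q=(\xi,\eta)$ we choose recursively $t_q\in(0,1/i_\eta(\xi))$ such that $y_q:=c_q(t_q)$ is different from $e$, and such that for every finite $a\subseteq\eta+1$ and every $k\geq1$:
\begin{enumerate}[label={\rm(\arabic*)}]
\item if $Z_q\notin\g_a$, then $y_q^k\notin G_a$;
\item if $p$ precedes $q$ and $y_p^k\notin G_a$, then $(y_p^{-1}y_q)^k\notin G_a$.
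\end{enumerate}
There are countably many requirements. Each asks that an analytic curve in some $G_\gamma$ avoid a closed subgroup at $t=t_q$. In no case is the curve contained in the subgroup. For $y_q\neq e$ and for (1), this is seen from the derivative at $t=0$; for (2), from the value at $t=0$. Composing the curve with the analytic projection onto the coset space, we find that each requirement excludes only a discrete set of values of $t$. So $t_q$ can be chosen.

\emph{Step 2.} We show that the set $F$ of all $y_q$ is $\sT$-closed. Otherwise, there are distinct pairs $q_1,q_2,\ldots$ such that $y_{q_j}$ converges in some $G_\alpha$. We may assume that the $q_j$ increase. A finite-dimensional subspace of $\g$ contains only finitely many of the $Z_q$. So, passing to a further subsequence, we may assume that $Z_{q_j}\notin\g_{a_j}$, where $a_j$ is the set of ordinals that occur in $q_1,\ldots,q_{j-1}$. Put
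\begin{align}
z_j:=y_{q_{2j-1}}^{-1}y_{q_{2j}}.
\end{align}
Then $z_j\to e$ in $G_\alpha$. Let $N\geq2$ and $k\geq1$, and put $a:=a_{2N-1}$. The closed subgroup $G_a\cap G_\alpha$ of $G_\alpha$ contains $z_1,\ldots,z_{N-1}$. By (1), $y_{q_{2N-1}}^k\notin G_a$, and so by (2), $z_N^k\notin G_a$. This contradicts Lemma~\ref{lem:null}.

\emph{Step 3.} Let $V$ be a $\sT$-neighborhood of $e$. There are $n\geq 1$ and an uncountable $A\subseteq\omega_1$ such that $\exp(tX_\xi)\in V$ for all $\xi\in A$ and $0\leq t\leq1/n$. Choose $\eta\in A$ with $A\cap\eta$ infinite, and $\xi\in A\cap\eta$ with $i_\eta(\xi)\geq n$. Then $y_{(\xi,\eta)}\in VV$. Thus the open neighborhood $G\backslash F$ of $e$ contains no set of the form $VV$, and ACP fails.
\end{proof}

\section{Isometric families and compactly supported functions} \label{sect:Banach}

We prove Theorem~\ref{thm:Banach} and then apply it to spaces of functions. The proof combines a closed set of the kind used for Theorem~\ref{thm:classical}(b) with a truncated form of Klee's overcomplete sequences (\cite{Klee}).

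\begin{proof}[Proof of Theorem~\ref{thm:Banach}]
The union $E$ is a normed space, in which each $E_\alpha$ is closed. If $E$ has countable dimension, then each $E_\alpha$ is finite-dimensional by the Baire category theorem, and Theorem~\ref{thm:Lie} gives ACP. If each countable subset of $E$ lies in some $E_\alpha$, then every $\sT$-closed set is sequentially closed for the norm. So $\sT$ is the norm topology, and again ACP holds.

Suppose that neither condition is satisfied. If all $E_\alpha$ are finite-dimensional, then ACP fails by Theorem~\ref{thm:Lie}. Otherwise, some $E_{\alpha_*}$ contains unit vectors $v_1,v_2,\ldots$ at mutual distances at least $\frac12$. Choose unit vectors $x_0,x_1,\ldots\in E$ that do not all lie in one $E_\alpha$, and put
\begin{align}
y_n:=\sum_{i=0}^nn^{-i}x_i\quad\text{for }n\geq2.
\end{align}
Then $\|y_n\|\leq2$. We claim that each $E_\alpha$ contains $y_n$ for only finitely many $n$. Let $j$ be least with $x_j\notin E_\alpha$. If $n>j$ and $y_n\in E_\alpha$, then the vector $n^j(y_n-\sum_{i<j}n^{-i}x_i)$ belongs to $E_\alpha$ and is within $\frac1{n-1}$ of $x_j$. Since $x_j$ has positive distance from $E_\alpha$, the claim follows.

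Consider the set
\begin{align}
F:=\Big\{\frac{v_k}n+\frac{y_n}k\ \Big|\ n\geq2,\ k>2n\Big\},
\end{align}
which does not contain $0$. For $\alpha\geq\alpha_*$, only finitely many values of $n$ contribute to $F\cap E_\alpha$. For fixed $n$, the sequence $(v_k/n+y_n/k)_k$ has no convergent subsequence. So $F$ is $\sT$-closed. If $V$ is a $\sT$-neighborhood of $0$, then there is $n\geq 2$ such that $v_k/n\in V$ for all $k$, and $y_n/k\in V$ for all large $k$. Thus $V+V$ meets $F$, and ACP fails.
\end{proof}

For a Tychonoff space $X$, let $\mathscr K(X)$ be the set of its compact subsets, and let $X_{lc}$ be the set of points that have a compact neighborhood. Let $C_K(X,\R)$ be the Banach space of continuous real functions with support in $K\in\mathscr K(X)$, with the supremum norm.

\begin{corollary} \label{cor:cts}
For a Tychonoff space $X$, the family $\{C_K(X,\R)\}_{K\in\mathscr K(X)}$ has ACP if and only if
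\begin{enumerate}
\item every $\sigma$-compact subset of $X_{lc}$ has compact closure in $X$; or
\item $X_{lc}$ is countable and meets every compact subset of $X$ in a finite set.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $E$ be the union of the family. The cozero set of a member of $E$ is a $\sigma$-compact subset of $X_{lc}$. By complete regularity, every compact subset of $X_{lc}$ lies in such a cozero set. Hence (a) holds if and only if each countable subset of $E$ lies in some $C_K(X,\R)$.

If (b) holds, then the points of $X_{lc}$ are isolated, and their characteristic functions form a countable basis of $E$. Conversely, suppose that $E$ has countable dimension. Then each $C_K(X,\R)$ is finite-dimensional, so each compact set has finite interior. Thus the points of $X_{lc}$ are isolated. Their characteristic functions are linearly independent members of $E$, and those of the points in $K$ belong to $C_K(X,\R)$. This gives (b). The statement now follows from Theorem~\ref{thm:Banach}.
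\end{proof}

The second problem of \cite{DL1} asks whether this family has ACP when $X$ is pseudocompact but $\mathscr K(X)$ is not long. Corollary~\ref{cor:cts} decides this for every such $X$. In particular, the answer is negative whenever $X$ is also locally compact, as is the case for the Mr\'owka space of an infinite maximal almost disjoint family. Indeed, (a) then fails by assumption, and (b) would make $X$ discrete and hence finite.

\section{The classification of index sets} \label{sect:index}

It remains to combine the preceding results.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
If $\I$ has a greatest element, then it is good for every class and satisfies all of the listed conditions. So assume that it has none, and let $\kappa$ be the least cardinality of an unbounded subset of $\I$.

(a) If $\kappa=\omega$, apply Lemma~\ref{lem:reindex} to Example~\ref{ex:Heisenberg}. Otherwise $\I$ has no countable cofinal subset, and Theorem~\ref{thm:collapse}(a) applies.

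(b) A directed set with a countable cofinal subset has a cofinal increasing sequence, so it is good by Theorem~\ref{thm:classical}(a). The converse is Theorem~\ref{thm:collapse}(a).

(c) If $\I$ is not $\aleph_1$-long, then $\kappa=\omega$ or $\kappa=\omega_1$. Apply Lemma~\ref{lem:reindex} to Example~\ref{ex:Heisenberg} or to Theorem~\ref{thm:collapse}(b), respectively. Conversely, we claim that an $\aleph_1$-long family of Polish groups has a largest member, and hence has ACP. If not, we could select from it a strictly increasing $\omega_1$-chain, which would lie in a single $G_\beta$. The union of this chain would be separable, so it would have a dense subset inside one of its members. That member is closed, so it would equal the union, a contradiction.

(d) Suppose that an $\I$-family of Lie groups fails to have ACP. By Theorem~\ref{thm:Lie}, there are linearly independent vectors $X_\xi\in\g_{\alpha_\xi}$ for $\xi<\omega_1$. For each $\beta$, only finitely many $\xi$ satisfy $\alpha_\xi\leq\beta$. So $\{\alpha_\xi\mid\xi<\omega_1\}$ is uncountable and has no infinite bounded subset. Conversely, let $Z\subseteq\I$ be uncountable with no infinite bounded subset. The groups $\R^{\{\zeta\in Z\mid\zeta\leq\alpha\}}$ form an $\I$-family of Lie groups, which fails to have ACP by Theorem~\ref{thm:Lie}.

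(e) By (c), a set that is good for metrizable groups is $\aleph_1$-long. Under PID, the converse is Theorem~\ref{thm:indep}(a). If $V=L$ and no cardinal is weakly compact, apply Lemma~\ref{lem:reindex} to Example~\ref{ex:Heisenberg} when $\kappa=\omega$, and to Theorem~\ref{thm:indep}(c) when $\kappa>\omega$.

In every counterexample used for (a), (b), (c), and (e), the topology $\sA$ is not Hausdorff. Together with (\ref{eq:implications}), this proves the last assertion of the theorem.
\end{proof}

\end{document}
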